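\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\m}{\mathfrak m}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tr}{Tr}
\begin{document}

\title{\large\textbf{On the classification of maximal orders\\ over arbitrary valuation rings}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $V$ be any valuation ring of a field $F$, and let $Q$ be a finite-dimensional semisimple $F$-algebra. We classify the maximal $V$-orders in $Q$, and more generally the extremal ones, with no hypothesis on the rank, the defect or the completeness of $V$, and with no finiteness hypothesis on the orders. Each such order comes from a canonical finite tower, whose steps are built from limits of B\'ezout orders, block triangular subalgebras, and centralizers of certain inseparable subfields. We deduce a necessary and sufficient condition on $V$ for all maximal $V$-orders to be semihereditary. We also show that the Henselization of a maximal order need not be maximal, or even extremal.
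\end{abstract}

\section{Introduction}

This paper is about maximal orders over a commutative valuation ring of which nothing further is assumed. Throughout, $V$ is a valuation ring of a field $F$, with valuation $v$ and maximal ideal $\m$, and $Q$ is a finite-dimensional semisimple $F$-algebra. We write $J(R)$ for the Jacobson radical of a ring $R$, and put $\ov R=R/J(R)$. The non-zero elements of a set $X$ form the set $X^{\#}$. If $\Pi$ is a subring of $\ov R$, then
$$R\circ\Pi\quad\text{denotes the preimage of $\Pi$ in $R$.}$$
An \textit{integral subalgebra} of $Q$ is a $V$-subalgebra $R$ all of whose elements are integral over $V$. It is a \textit{$V$-order} if also $FR=Q$. We say that $C$ \textit{dominates} $R$ if $C\supseteq R$ and $J(C)\supseteq J(R)$, and that $R$ is \textit{extremal} if no other integral subalgebra dominates it. Maximal orders are extremal. An order is \textit{semihereditary} (\textit{B\'ezout}) when each of its finitely generated left or right ideals is projective (principal). For a prime ideal $\p$ of $V$ we put $R_\p=V_\p R$ and $k(\p)=V_\p/\p$.

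When $V$ is a discrete valuation ring (DVR) and $Q$ is central simple, the theory is classical \cite{R}. Maximal orders are hereditary, and the extremal orders are exactly the hereditary ones. They are the rings $B\circ P$ with $B$ maximal and $P$ block triangular. For general $V$, the well-behaved orders are understood. B\'ezout orders exist and are conjugate \cite{G1,G2,M}. Kauta \cite{K1} proved that semihereditary orders are extremal, described them over Henselian $V$, and proved that finitely generated extremal orders are semihereditary. The last result underlies his criteria for crossed-product orders in \cite{K3}, which were our starting point.

In general, however, maximal orders are neither finitely generated nor semihereditary, and much less is known about them. Dubrovin \cite{D} studied the maximal orders of $M_n(F)$ when $V$ has rank one. Morandi \cite{M} treated the value group $\mathbb Z^r$, classifying the maximal orders of $M_2(F)$, and those of $M_n(F)$ under a hypothesis on the defect. We know of no classification that goes beyond such cases.

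Our purpose is to give the classification for every $V$ and every $Q$. Two new ingredients are needed. The first is the completion of the set of B\'ezout orders, whose points we call limit orders. The second is a class of field extensions, which we call purely unbounded. Theorem~\ref{thm:main} says that every extremal order is an iterated preimage
$$T_1\circ(T_2\circ(\cdots\circ T_m)),\qquad m\le\dim_FQ,$$
where each $T_i$ is cut out of a limit order by a block triangular subalgebra and the centralizer of purely unbounded extensions. All such iterated preimages are extremal. After a normalization the $T_i$ are unique, and they show whether the order is maximal and whether it is semihereditary. Theorem~\ref{thm:AG} then determines the valuation rings over which all maximal orders are semihereditary.

Building orders as iterated preimages is an idea of Morandi \cite{M}. Lemmas~\ref{lem:extremal}(1), \ref{lem:semi} and \ref{lem:glue} adapt results of \cite{K1,M} to our setting. The estimates made when $\m=\m^2$ are in the spirit of almost ring theory \cite{GR}. The rank one description by norms should be compared with \cite{D} and with the space of norms of Goldman and Iwahori, for which see \cite{BE}.

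\section{Preliminaries}

In this section $V=F$ is allowed. Extend $v$ to an algebraic closure of $F$. The \textit{eigenvalues} of $x\in Q$ are the roots of its minimal polynomial over $F$. Thus $x$ is integral if and only if all its eigenvalues have value $\ge0$. We call $x$ \textit{small} if they all have value $>0$. Let $O$ be the integral closure of $V$ in the center of $Q$.

\begin{lemma}\label{lem:radical}
Let $R$ be an integral subalgebra of $Q$.
\begin{enumerate}
\item We have $\dim_{\ov V}R/\m R\le\dim_FQ$, and equality forces $R$ to be a finitely generated $V$-module. The radical $J(R)$ contains $\m R$ and is nilpotent modulo $\m R$. It consists of small elements, and it contains every one-sided ideal consisting of small elements.
\item Let $I\subseteq Q$ be an $R$-bimodule with $I^2\subseteq I$. If the elements of $I$ are integral, then $R+I$ is an integral subalgebra. If they are small, then $J(R)+I\subseteq J(R+I)$.
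\item If $R$ is an order containing $O$, then $R$ lies in a finitely generated $O$-submodule of $Q$. Hence, if $R'$ is another such order, $dR\subseteq R'$ for some $d\in V^{\#}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) An $F$-linear relation among elements of $R$, divided by a coefficient of least value, gives a non-trivial relation modulo $\m R$. This proves the inequality. It also shows that, in case of equality, a lift of a basis of $R/\m R$ generates $R$. If $x\in\m R$, then $1-x$ is invertible in $V[x]$, so $\m R\subseteq J(R)$. An element of $R$ is small if and only if it is nilpotent modulo $\m R$. The rest follows because $R/\m R$ is finite-dimensional.

(2) Let $r\in R$ and $y\in I$, and let $g\in V[t]$ be monic with $g(r)=0$. Then $g(r+y)\in I$ is integral, so $r+y$ is integral. If the elements of $I$ are small, then $I\subseteq J(R+I)$ by (1), and the ideal $J(R)+I$ has a power inside $\m R+I$.

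(3) We may assume that $Q$ is simple. Choose in $R$ a basis of $Q$ over its center. The reduced trace maps $R$ into $O$, so $R$ lies in the $O$-span of the dual basis.
\end{proof}

By (1) and Zorn's lemma, every integral subalgebra is dominated by an extremal one.

Let $T$ be an integral $V_\p$-subalgebra of $Q$, and let $\Pi$ be an integral $V/\p$-subalgebra of $\ov T$. Since $\p V_\p=\p$, the elements of $J(T)$ are small with respect to $V$. As in (2), $T\circ\Pi$ is therefore an integral $V$-subalgebra, and its radical is the preimage of $J(\Pi)$. Consequently $T\circ\Pi'$ dominates $T\circ\Pi$ if and only if $\Pi'$ dominates $\Pi$. In particular, \textit{if $T\circ\Pi$ is extremal in $Q$, then $\Pi$ is extremal in $\ov T$.} If $T$ and $\Pi$ are orders, then $T\circ\Pi$ is an order and $(T\circ\Pi)_\p=T$.

\begin{lemma}\label{lem:extremal}
Let $R$ be an extremal integral subalgebra of $Q$.
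\begin{enumerate}
\item If $I\subseteq Q$ is an $R$-bimodule of small elements with $I^2\subseteq I$, then $I\subseteq J(R)$. In particular, $J(T)\subseteq J(R)$ for every prime $\p$ and every integral $V_\p$-subalgebra $T\supseteq R$.
\item If $C$ is an integral subalgebra with $J(R)\subseteq J(C)$, then $C\subseteq R$.
\item $R$ contains $O$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) is immediate from Lemma~\ref{lem:radical}(2).

(2) Put $J=J(R)$ and $O_l(J)=\{x\in Q\mid xJ\subseteq J\}$. If $x\in O_l(J)$, then $cx^n\in J$ for all $c\in\m$ and $n\ge1$. This excludes eigenvalues of negative value, so $O_l(J)$ is integral. As $J$ is a left ideal of small elements in $O_l(J)$, this ring dominates $R$. Thus $O_l(J)=R$, and likewise on the right.

Now (1) applies to $JCJ\subseteq J(C)$ and gives $JCJ\subseteq J$. Hence $JC\subseteq O_l(J)=R$. So $JC$ is a left ideal of $R$ consisting of small elements. Therefore $JC\subseteq J$, which means that $C\subseteq R$.

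(3) By Shirshov's theorem \cite[\S4.2]{Ro}, a finitely generated integral PI algebra over a commutative ring is a finitely generated module. Hence every finite subset of $RO$ lies in a subalgebra that is finite over $V$, and $RO$ is integral. Its ideal $J(R)O$ has a power inside $\m RO$, so $RO$ dominates $R$.
\end{proof}

A subalgebra of a finite-dimensional semisimple algebra is \textit{parabolic} if it is a product of block upper triangular subalgebras, one in each simple factor, the factors being suitably written as matrix rings over division rings.

\begin{lemma}\label{lem:parabolic}
If $V=F$, the extremal subalgebras of $Q$ are the parabolic ones.
\end{lemma}

\begin{proof}
A subalgebra $\Pi$ is dominated by the stabilizer of the chain of right ideals $J(\Pi)^iQ$, and this stabilizer is parabolic. Conversely, let $P$ be parabolic and $x\notin P$. Then $x$ has a non-zero entry $d$ in some position $(i,j)$ below the diagonal blocks. The matrix $y$ with the single entry $d^{-1}$ in position $(j,i)$ lies in $J(P)$, and $xy$ is a non-zero idempotent. So $x$ lies in no subalgebra dominating $P$.
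\end{proof}

Our arguments about one-sided ideals are symmetric, and we give them on the right. Let $R$ be an order. Every finitely generated right ideal of $R$ is a direct summand of a finitely generated $R$-module $X\subseteq Q$ with $FX=Q$, and such an $X$ can be scaled so as to contain $1$. Put $X^{-1}=\{y\in Q\mid yX\subseteq R\}$. By the dual basis lemma, $R$ is right semihereditary if and only if $1\in XX^{-1}$ for all such $X$. It is right B\'ezout if and only if all such $X$ have the form $aR$, with $a$ a unit of $Q$.

\begin{lemma}\label{lem:semi}
A semihereditary order is extremal. A B\'ezout order is semihereditary and maximal. If $R$ is semihereditary (B\'ezout), then so is every $V_\p$-order containing $R$, for every prime $\p$.
\end{lemma}

\begin{proof}
The last assertion, and the fact that B\'ezout orders are semihereditary, follow from the criteria above. Let $C\supseteq R$ be an order, let $x\in C$, and put $X=R+xR$.

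If $R$ is B\'ezout, then $X=aR$ with $a\in C$ and $a^{-1}\in R$. Since $a$ is integral, $a\in V[a^{-1}]\subseteq R$. Thus $x\in R$.

Suppose that $R$ is semihereditary and that $C$ dominates $R$. The left ideal $X^{-1}$ of $R$ satisfies $CX^{-1}=C$. Choose $e\in X^{-1}$ whose image in $\ov R$ is an idempotent generating the image of $X^{-1}$. Then $C=Ce+J(C)$, so $1-e\in J(C)$. Thus $1-e$ is small and $e$ is a unit of $R$. Hence $X^{-1}=R$ and $x\in R$.
\end{proof}

\begin{lemma}\label{lem:glue}
Let $T$ be a $V_\p$-order and let $R=T\circ\Pi$.
\begin{enumerate}
\item Suppose $\Pi$ is a $V/\p$-order in $\ov T$. Then $R$ is semihereditary if and only if $T$ and $\Pi$ are. If $T$ and $\Pi$ are B\'ezout, so is $R$.
\item Suppose $\p=\m\ne0$ and $\Pi$ is parabolic. If $T$ is semihereditary, so is $R$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $J=J(T)$. Let $X\subseteq Q$ be a finitely generated right $R$-module with $FX=Q$. Then $X$ is the preimage in $XT$ of the $\Pi$-submodule $X'=X/XJ$ of the $\ov T$-module $Y=XT/XJ$, and $X'$ generates $Y$.

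Assume that $T$ is semihereditary and, in case (1), that $\Pi$ is too. Then $XT$ is projective over $T$. Moreover $X'$ is projective over $\Pi$, and $X'\otimes_\Pi\ov T\to Y$ is bijective. In case (1) this holds because $\ov T$ is a central localization of $\Pi$. In case (2) it holds because $\Pi$ is hereditary, $\ov T$ is projective over $\Pi$ on both sides, and $\ov T\otimes_\Pi\ov T=\ov T$. Since $R=T\times_{\ov T}\Pi$, Milnor's patching theorem for projective modules \cite[Theorem 2.1]{Mi} shows that $X$ is projective.

Conversely, let $R$ be semihereditary in case (1). Then $T$ is semihereditary by Lemma~\ref{lem:semi}. A finitely generated $\Pi$-submodule of $\ov T$ containing $1$ is the image of some $X$ with $1\in X\subseteq T$. Here $X^{-1}\subseteq R$, and reducing $1\in XX^{-1}$ modulo $J$ shows that $\Pi$ is semihereditary.

Finally let $T$ and $\Pi$ be B\'ezout. After multiplying $X$ on the left by a unit of $Q$, we have $XT=T$. Then $X\supseteq J$, and $X/J$ is generated by the image of some $b\in X$ that is a unit of $T$. As $bJ=J$, we get $X=bR$.
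\end{proof}

We use the following theorem of Gr\"ater \cite{G1,G2} (see also \cite[\S3]{M}): in a finite-dimensional central simple algebra there is a B\'ezout order over any given valuation ring of the center, and any two such orders are conjugate.

\begin{lemma}\label{lem:exist}
There is a B\'ezout $V$-order in $Q$. A maximal order that is finitely generated over $V$ is B\'ezout.
\end{lemma}

\begin{proof}
We may assume that $Q$ is simple. Let $V_1,\dots,V_r$ be the extensions of $V$ to its center. They are the localizations of $O$ at its maximal ideals $M_1,\dots,M_r$. We choose B\'ezout $V_i$-orders $B_i$ with $B_iV_j=B_jV_i$ for all $i,j$, by induction. Given $B_1,\dots,B_{s-1}$, take $j<s$ for which $W=V_sV_j$ is smallest, and conjugate $B_s$ so that $B_sW=B_jW$. For $i<s$ the ring $V_sV_i$ contains both $W$ and $V_iV_j$, so the required equalities hold.

The order $B=\bigcap B_i$ satisfies $BV_i=\bigcap_jB_jV_i=B_i$. Let $X$ be a finitely generated right ideal of $B$, and write $XV_i=a_iB_i$ with $a_i\in X$. Choose $t_i\in O$ with $t_i\equiv\delta_{ij}\pmod{M_j}$. By Nakayama's lemma $\sum t_ia_i$ generates every $XV_i$, so it generates $X$. Thus $B$ is B\'ezout.

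If $T$ is a finitely generated order, then $TB=aB$ for a unit $a$ of $Q$, and so $T\subseteq aBa^{-1}$. This gives the second assertion.
\end{proof}

We now introduce the first ingredient of the classification. Suppose that $\m$ is not principal. Then, for each $N$, every element of $\m$ is a multiple of $c^N$ for some $c\in\m$. Also $x$ is integral as soon as $cx$ is integral for all $c\in\m$. It follows that, for an order $R$,
$$(R:\m)=\{x\in Q\mid\m x\subseteq R\}$$
is again an order, and that repeating this operation gives nothing new. Call two orders $R,R'$ \textit{$c$-close} if $cR\subseteq R'$ and $cR'\subseteq R$. An order $R$ is a \textit{limit order} if
\begin{itemize}
\item[(L1)] $R=(R:\m)$, and
\item[(L2)] for every $c\in\m^{\#}$, $R$ is $c$-close to some B\'ezout order.
\end{itemize}
If $R$ satisfies (L2), then $(R:\m)$ is a limit order. B\'ezout orders, being maximal, are limit orders. When $\m$ is principal, \textit{limit order} will simply mean B\'ezout order.

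A net $(B_\lambda)$ of B\'ezout orders is \textit{Cauchy} if, for every $c\in\m^{\#}$, its terms are eventually $c$-close to one another. The next lemma says that the limit orders form the completion of the set of B\'ezout orders, and so shows how to construct them all.

\begin{lemma}\label{lem:net}
Suppose $\m$ is not principal. If $(B_\lambda)$ is a Cauchy net, then
$$\lim B_\lambda=\{x\in Q\mid\text{for each }c\in\m,\ cx\in B_\lambda\text{ for all large }\lambda\}$$
is a limit order. Every limit order arises in this way. Two Cauchy nets have the same limit if and only if, for each $c\in\m^{\#}$, their terms are eventually $c$-close.
\end{lemma}

\begin{proof}
Since $\m=\m^2$, the set $R=\lim B_\lambda$ is an integral subalgebra satisfying (L1). If the terms from $\lambda_0$ on are $c$-close to one another, then each of them is $c^2$-close to $R$. This gives (L2). Given a limit order, the B\'ezout orders provided by (L2) form a Cauchy net indexed by $c$. The remaining assertions hold because two limit orders that are $c$-close for all $c\in\m^{\#}$ are equal, by (L1).
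\end{proof}

The second ingredient concerns fields. For a finite extension $Z$ of $F$, let $O_Z$ be the integral closure of $V$ in $Z$. Let $F\subseteq L\subseteq Z$. We call $Z/L$ \textit{bounded} if $O_Z$ lies in a finitely generated $O_L$-submodule of $Z$. Boundedness is transitive, and separable extensions are bounded, by the trace form. We call $Z/L$ \textit{purely unbounded} if $Z/L'$ is not bounded for any field $L'$ with $L\subseteq L'\subsetneq Z$. The trivial extension is purely unbounded.

Let $Q=\prod Q^{(j)}$ be the decomposition into simple factors. A \textit{$V$-centralizer} in $Q$ is a subalgebra $\prod C_{Q^{(j)}}(Z_j)$, where each $Z_j\subseteq Q^{(j)}$ is a purely unbounded extension field of the center of $Q^{(j)}$. It is semisimple. A subalgebra of $Q$ is \textit{$V$-parabolic} if it has the form $P\circ\Lambda$, with $P$ parabolic in $Q$ and $\Lambda$ a $V$-centralizer in $\ov P$. If all finite extensions of $F$ are bounded, for instance if $V=F$ or $F$ is perfect, then $V$-parabolic just means parabolic.

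\section{The Main Results}

From now on $V\ne F$. We first treat the orders that are B\'ezout at every non-maximal prime. We then show how an arbitrary extremal order breaks up at a prime.

\begin{proposition}\label{prop:limit}
A limit order $B$ is maximal, and $B_\p$ is B\'ezout for all $\p\ne\m$. If $\m$ is not principal, every order containing $\m B$ lies in $B$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:semi} we may assume that $\m$ is not principal. Taking $c\in\m\setminus\p$ in (L2) shows that $B_\p$ is B\'ezout.

Let $C\supseteq\m B$ be an order, let $c\in\m^{\#}$, and let $B'$ be a B\'ezout order $c$-close to $B$. Then $c^2B'\subseteq C$. So the $B'$-bimodule $I=c^4B'CB'$ lies in $C$, and
$$I^2=c^8B'CB'CB'\subseteq c^6B'CB'\subseteq I.$$
By Lemma~\ref{lem:radical}(2), $B'+I$ is an order. As $B'$ is maximal, $c^4C\subseteq B'$, and so $c^5C\subseteq B$. Since $c$ is arbitrary, $\m C\subseteq B$, and (L1) gives $C\subseteq B$.
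\end{proof}

\begin{proposition}\label{prop:step}
The following are equivalent for a $V$-order $T$:
\begin{enumerate}
\item $T$ is extremal, and $T_\p$ is B\'ezout for all $\p\ne\m$.
\item $T=B\circ P$, where $B$ is a limit order and $P$ is parabolic in $\ov B$.
\end{enumerate}
\end{proposition}

\begin{proof}
Assume (2). As $\m B\subseteq T$, we have $T_\p=B_\p$ for $\p\ne\m$. If $\m$ is principal, $T$ is semihereditary by Lemma~\ref{lem:glue}(2), hence extremal. Otherwise an order dominating $T$ lies in $B$ by Proposition~\ref{prop:limit}, and so equals $T$ by Lemma~\ref{lem:parabolic}.

Assume (1). It suffices to find a limit order $B\supseteq T$. For then $J(B)\subseteq T$ by Lemma~\ref{lem:extremal}(1), and $T/J(B)$ is extremal in $\ov B$, hence parabolic. Note that $J(T_\p)\subseteq T$ for every $\p$, by the same lemma.

First suppose that $\m$ is the union of the smaller primes. Given $c\in\m^{\#}$, choose $\p\ne\m$ containing $c$, and a B\'ezout $V/\p$-order $B_0$ in $\ov{T_\p}$. Then $T_\p\circ B_0$ is B\'ezout by Lemma~\ref{lem:glue}(1). It is $c$-close to $T$, since both orders lie between $cT_\p$ and $T_\p$. So $B=(T:\m)$ is a limit order.

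Otherwise there is a largest prime $\p\ne\m$, and $W=V/\p$ has a real-valued valuation $w$. Put $\Lambda=\ov{T_\p}$ and $T'=T/J(T_\p)$, an extremal $W$-order in $\Lambda$. Let $B_0$ be a B\'ezout $W$-order in $\Lambda$ and let $X=T'B_0$. By Lemmas~\ref{lem:extremal}(3) and \ref{lem:radical}(3), $dX\subseteq B_0$ for some $d\in W^{\#}$. For a unit $a$ of $\Lambda$ put $\nu(a)=w(\det a)$, where $\det a$ is the determinant of left multiplication by $a$. Then $\nu$ has a finite infimum $\nu_0$ on the units of $\Lambda$ that lie in $X$.

Let $c\in J(W)^{\#}$, and choose such a unit $a\in X$ with $\nu(a)\le\nu_0+w(c)$. If $W$ is a DVR, the infimum is attained, and we take $c=1$ instead. We claim that
\begin{equation}\label{eq:almost}
cX\subseteq aB_0\subseteq X.
\end{equation}
Given $x\in X$, write $aB_0+xB_0=a'B_0$, where $a'\in X$ is a unit of $\Lambda$. Then $b=a'^{-1}a$ lies in $B_0$ and $\nu(b)\le w(c)$. By the Cayley--Hamilton theorem $(\det b)b^{-1}\in W[b]$, so $cb^{-1}\in B_0$. Hence $ca'=a(cb^{-1})\in aB_0$, and $cx\in aB_0$, as claimed.

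Let $C=\{y\in\Lambda\mid yX\subseteq X\}$, a ring containing $T'$, and let $B'=aB_0a^{-1}$. By \eqref{eq:almost}, $cCa\subseteq aB_0$ and $cB'X\subseteq aB_0\subseteq X$. Thus $cC\subseteq B'$ and $cB'\subseteq C$. If $W$ is a DVR, then $C=B'$, and $B=T_\p\circ C$ is B\'ezout. If not, then $c$ is arbitrary, so $C$ is integral. The order $T_\p\circ C$ then satisfies (L2), because the orders $T_\p\circ B'$ are B\'ezout. We take $B=(T_\p\circ C:\m)$.
\end{proof}

\begin{proposition}\label{prop:cut}
Let $\p\ne\m$ be a prime of $V$.
\begin{enumerate}
\item If $T$ is an extremal $V_\p$-order, then every $V$-order containing $J(T)$ lies in $T$.
\item Let $R$ be an extremal $V$-order and $T$ a $V_\p$-order dominating $R_\p$. Then $J(T)=J(R_\p)$ and $R=T\circ R'$, where $R'$ is an extremal integral $V/\p$-subalgebra of $\ov T$ whose $k(\p)$-span is $\ov{R_\p}$.
\end{enumerate}
\end{proposition}

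\begin{proof}
(1) Let $C\supseteq J(T)$ be a $V$-order. Then $CJ(T)$ is a left ideal of $C_\p$ that lies in $C$. If $y\in CJ(T)$, then $y/s$ is integral over $V$ for all $s\in V\setminus\p$. So the non-leading coefficients of the minimal polynomial of $y$ lie in $\bigcap_{s\notin\p}sV$, which is $\p$ because $\p\ne\m$. Thus $y$ is small with respect to $V_\p$. Hence $J(T)\subseteq J(C_\p)$, and $C_\p\subseteq T$ by Lemma~\ref{lem:extremal}(2).

(2) Lemma~\ref{lem:extremal}(1) gives $J(T)\subseteq R$. So $J(T)$ is an ideal of $R_\p$ whose elements are small with respect to $V_\p$, and $J(T)=J(R_\p)$. Take $R'=R/J(T)$.
\end{proof}

The subalgebra $R'$ need not be an order in $\ov T$. The next proposition identifies the possible spans.

\begin{proposition}\label{prop:cent}
\begin{enumerate}
\item If $R$ is an extremal integral subalgebra of $Q$ and $FR$ is semisimple, then $FR$ is a $V$-centralizer in $Q$.
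\item If $R$ is an extremal order in a $V$-centralizer $\Lambda\subseteq Q$, then every integral subalgebra of $Q$ containing $R$ lies in $\Lambda$.
\end{enumerate}
\end{proposition}

\begin{proof}
In both parts $R$ contains the central idempotents of $Q$, by Lemma~\ref{lem:extremal}(3). So we may assume that $Q$ is simple, with center $L$.

(1) Put $\Lambda=FR$, and let $Z$ be its center. Since $R$ is extremal both in $Q$ and in $\Lambda$, we have $L\subseteq Z$, and $R$ contains the integral closure of $V$ in $Z$. Suppose $Z$ has an idempotent $e\ne0,1$. Then $eQ(1-e)$ is a non-zero $R$-bimodule of square zero, so it lies in $R$ by Lemma~\ref{lem:extremal}(1). But $e\Lambda(1-e)=0$. Hence $Z$ is a field.

Let $L\subseteq Z'\subseteq Z$ with $Z/Z'$ bounded, and put $\Lambda'=C_Q(Z')\supseteq\Lambda$. By Lemma~\ref{lem:radical}(3), $R$ lies in a finitely generated $O_{Z'}$-module. Choose an order $Y$ in $\Lambda'$ that contains $O_{Z'}$ and is a finitely generated module over it. Then $RYR$ also lies in a finitely generated $O_{Z'}$-submodule of $\Lambda'$, so $dRYR\subseteq Y$ for some $d\in V^{\#}$. Take $c\in\m^{\#}$ and put $I=cdRYR$. The elements of $I\subseteq cY$ are small, and
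$$I^2=c^2d\,RY(dRYR)\subseteq c^2d\,RY\subseteq I.$$
Therefore $I\subseteq R$, and $\Lambda'=FI=\Lambda$. The center of $\Lambda'$ is $Z'$, so $Z'=Z$. Thus $Z/L$ is purely unbounded. The choice $Z'=Z$ shows that $\Lambda=C_Q(Z)$.

(2) Write $\Lambda=C_Q(Z)$. Let $C\supseteq R$ be integral and put $\Lambda'=FC$. As a module over the simple algebra $\Lambda\otimes_LQ^{\mathrm{op}}$, the space $Q$ has the field $Z$ as its endomorphism ring, so it is simple. Thus $0$ and $Q$ are the only right ideals of $Q$ that are stable under left multiplication by $\Lambda$. Apply this to $J(\Lambda')Q$, and to $eQ$ for a central idempotent $e$ of $\Lambda'$. It follows that $\Lambda'$ is simple.

By the double centralizer theorem, $\Lambda'=C_Q(Z')$ for a field $Z'$ with $L\subseteq Z'\subseteq Z$, and $Z'$ is the center of $\Lambda'$. Now $C\supseteq R\supseteq O_Z\supseteq O_{Z'}$. By Lemma~\ref{lem:radical}(3), $C$ lies in a finitely generated $O_{Z'}$-module. A $Z'$-linear projection of $\Lambda'$ onto $Z$ then shows that $Z/Z'$ is bounded. Hence $Z'=Z$ and $\Lambda'=\Lambda$.
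\end{proof}

We can now state the classification. A \textit{tower} in $Q$ consists of a chain of primes
$$0=\p_0\subsetneq\p_1\subsetneq\cdots\subsetneq\p_m=\m$$
and the following data, chosen successively for $i=1,\dots,m$, with $Q_0=Q$:
\begin{itemize}
\item a limit order $B_i$ in $Q_{i-1}$ over the valuation ring $V_{\p_i}/\p_{i-1}$;
\item a $V/\p_i$-parabolic subalgebra $\Pi_i$ of $\ov{B_i}$.
\end{itemize}
Here we put $T_i=B_i\circ\Pi_i$, which is an order in $Q_{i-1}$, and $Q_i=\ov{T_i}$, which is a semisimple $k(\p_i)$-algebra. The \textit{order of the tower} is the $V$-order
$$R=T_1\circ(T_2\circ(\cdots\circ T_m)).$$
The tower is \textit{reduced} if none of $T_1,\dots,T_{m-1}$ is B\'ezout.

\begin{theorem}\label{thm:main}
Let $V\ne F$ be a valuation ring of $F$, and let $Q$ be a finite-dimensional semisimple $F$-algebra.
\begin{enumerate}
\item The order of any tower is extremal. It is maximal if and only if $T_m=B_m$.
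\item Every extremal $V$-order $R$ in $Q$ is the order of a reduced tower. The length $m$ of this tower is at most $\dim_FQ$. The length, the primes $\p_i$ and the rings $T_i$ are uniquely determined by $R$, and so is $B_i$ whenever $\p_i=\p_i^2$.
\item The order of a tower is semihereditary if and only if every $B_i$ is semihereditary and every $\Pi_i$ is parabolic.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) If $m=1$, then $\Pi_1$ is parabolic, and Propositions~\ref{prop:limit} and \ref{prop:step} apply. Let $m>1$, and write $R=T_1\circ R'$. By induction $R'$ is an extremal $V/\p_1$-order in $Q_1$. We have $\Pi_1=P\circ Q_1$, where $P$ is parabolic and $Q_1$ is identified with a $V/\p_1$-centralizer in $\ov P$. The $V_{\p_1}$-order $T=B_1\circ P$ is extremal by Proposition~\ref{prop:step}, and $R=T\circ R'$. By Propositions~\ref{prop:cut}(1) and \ref{prop:cent}(2),
\begin{equation}\label{eq:over}
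\{\text{orders containing }R\}=\{T_1\circ C'\mid C'\supseteq R'\text{ an order in }Q_1\}.
\end{equation}
Hence $R$ is extremal, and it is maximal exactly when $R'$ is.

(2) Let $R$ be extremal, and let $\mathcal N$ be the set of primes $\p$ for which $R_\p$ is not B\'ezout. If $\mathcal N\subseteq\{\m\}$, Proposition~\ref{prop:step} gives a tower of length one. Otherwise put $\q=\bigcap_{\p\in\mathcal N}\p$, a prime different from $\m$.

We claim that $\q\in\mathcal N$. Suppose not. The ring $R/J(R_\q)$ is an extremal $V/\q$-order in $\ov{R_\q}$. Let $B'$ be a B\'ezout order in the same algebra. By Lemma~\ref{lem:radical}(3), some $d\in V\setminus\q$ multiplies each of these two orders into the other. Choose $\q'\in\mathcal N$ with $d\notin\q'$. Then $R_{\q'}=R_\q\circ B'_{\q'}$, which is B\'ezout by Lemma~\ref{lem:glue}(1). This contradiction proves the claim. In particular $\q\ne0$.

Let $T$ be an extremal $V_\q$-order dominating $R_\q$. For $\p\subsetneq\q$ the order $R_\p$ is B\'ezout, hence maximal, so $T_\p=R_\p$. Proposition~\ref{prop:step} gives $T=B_1\circ P$, with $B_1$ a limit order over $V_\q$ and $P$ parabolic. By Propositions~\ref{prop:cut}(2) and \ref{prop:cent}(1), $Q_1=\ov{R_\q}$ is a $V/\q$-centralizer in $\ov T=\ov P$. Put $\p_1=\q$ and $\Pi_1=P\circ Q_1$. Then $T_1=R_\q$ is not B\'ezout, and $R=T_1\circ R'$ for an extremal $V/\q$-order $R'$ in $Q_1$. We have
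$$\dim Q_1\le\dim\Pi_1\le\dim\ov{B_1}\le\dim B_1/\q B_1\le\dim_FQ.$$
If equality held throughout, then $T_1=B_1$ would be a finitely generated maximal order, hence B\'ezout by Lemma~\ref{lem:exist}. So $\dim Q_1<\dim_FQ$. Induction on the dimension, applied to $R'$, completes the tower and bounds its length.

In any reduced tower for $R$ we have $R_{\p_1}=T_1$, while $R_\p=(B_1)_\p$ is B\'ezout for $\p\subsetneq\p_1$. So $\p_1$ is the least member of $\mathcal N$, or is $\m$ if $\mathcal N$ is empty. Thus $R$ determines $\p_1$, $T_1$ and $R/J(T_1)$, and uniqueness follows by induction. If $\p_i=\p_i^2$, then (L1) shows that $B_i=(T_i:\p_i/\p_{i-1})$.

(3) By Lemma~\ref{lem:glue}(1), $R$ is semihereditary if and only if every $T_i$ is. If $T_i$ is semihereditary, then $B_i$ is semihereditary and $T_i$ is extremal, by Lemma~\ref{lem:semi}. So $\Pi_i$ is extremal in $\ov{B_i}$, and it is parabolic by Lemma~\ref{lem:parabolic}. The converse is Lemma~\ref{lem:glue}(2).
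\end{proof}

Part (3) shows that a maximal order can fail to be semihereditary for only two reasons. They correspond to the following conditions on $V$.
\begin{itemize}
\item[(S1)] For every non-zero prime $\p$ with $\p=\p^2$ and every non-zero ideal $I$ of $V$, each family of cosets $(a_c+c^{-1}I)_{c\in\p^{\#}}$ in $F$ that is totally ordered by inclusion has a common point.
\item[(S2)] For every non-zero prime $\p$, every finite extension of $k(\p)$ is bounded with respect to $V/\p$.
\end{itemize}
Condition (S1) is a weak form of spherical completeness. Condition (S2) is automatic if $\ov V$ has characteristic zero.

\begin{theorem}\label{thm:AG}
The following are equivalent:
\begin{enumerate}
\item Every extremal $V$-order in every finite-dimensional semisimple $F$-algebra is semihereditary.
\item For every $n$, every maximal $V$-order in $M_n(F)$ is semihereditary.
\item $V$ satisfies \textup{(S1)} and \textup{(S2)}.
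\end{enumerate}
\end{theorem}

\begin{proof}
Clearly (1) implies (2). Assume (3). By (S2), all the $\Pi_i$ in a tower are parabolic. To prove (1), it remains to consider a limit order $B$ in a semisimple algebra $\Lambda$ over $W=V_\q/\p$, where $\p\subsetneq\q=\q^2$, and to show that $B$ is semihereditary. Put $\mathfrak n=J(W)$.

Let $Y$ be a $W$-submodule of a finite-dimensional $k(\p)$-space $E$. We claim that every chain of cosets $(y_c+c^{-1}Y)_{c\in\mathfrak n^{\#}}$ has a common point. Suppose first that $E=k(\p)$. We may assume that $0\ne Y\ne E$ and, after scaling, that $Y\subseteq\mathfrak n$. The preimage $I$ of $Y$ in $V_\p$ is an ideal of $V$. The preimages of the cosets form a chain of cosets of $c^{-1}I$, for $c\in\q\setminus\p$. For $c\in\p^{\#}$ adjoin the coset of $c^{-1}I$ that contains them all, and apply (S1). In general, choose a line $E'\subseteq E$. By induction the images of the cosets in $E/E'$ have a common point $y+E'$. The intersections of the cosets with $y+E'$ form a chain of cosets of $c^{-1}(Y\cap E')$ in a line, so they have a common point too. This proves the claim.

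Now let $X=\sum_{i=1}^rx_iB\subseteq\Lambda$ contain $1$. For $c\in\mathfrak n^{\#}$ put
$$A_c=\Big\{(y_i)\in\Lambda^r\ \Big|\ \sum x_iy_i=1\text{ and }cy_iX\subseteq B\text{ for all }i\Big\}.$$
This set is not empty. Indeed, let $B'$ be a B\'ezout order $c$-close to $B$, and write $\sum x_iB'=aB'$, where $a=\sum x_ib_i$ with $b_i\in B'$. The elements $y_i=b_ia^{-1}$ satisfy $\sum x_iy_i=1$ and $y_ix_j\in B'$, so $(y_i)\in A_c$. The sets $A_c$ therefore form a chain of cosets of $c^{-1}Y$, where
$$Y=\Big\{(y_i)\in(X^{-1})^r\ \Big|\ \sum x_iy_i=0\Big\}.$$
Let $(y_i)$ be a common point. Then $\mathfrak ny_iX\subseteq B$, so $y_i\in X^{-1}$ by (L1). Hence $1\in XX^{-1}$, and $B$ is semihereditary. This proves (1).

Suppose that (S2) fails, say for $\p$ and $Z_0/k(\p)$. Then $\p\ne\m$. Let $Z$ be a minimal intermediate field over which $Z_0$ is bounded. Then $Z\ne k(\p)$, and $Z/k(\p)$ is purely unbounded by transitivity. With $n=[Z:k(\p)]$, embed $Z$ in $M_n(k(\p))$, where it is its own centralizer. Consider the tower $0\subset\p\subset\m$ with $B_1=M_n(V_\p)$, $\Pi_1=Z$ and $T_2=B_2=O_Z$. By Theorem~\ref{thm:main}, its order is maximal and not semihereditary.

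Finally, suppose that (S1) fails for $\p$, $I$ and $(a_c)$. If $cI=I$ for some $c\in\p^{\#}$, the chain is eventually constant and has a common point. So for each $c\in\p^{\#}$ we may choose $t_c\in I\setminus cI$, and then $cI\subseteq t_cV$. Put
$$L_c=V_\p(a_c,1)+V_\p(t_c,0)\subseteq F^2,\qquad B_c=\End_{V_\p}(L_c).$$
If $c\in c'V$, then $a_c-a_{c'}\in c^{-1}I$ and $cI\subseteq t_cV\cap t_{c'}V$. Hence $c^2L_c\subseteq L_{c'}$ and $c^2L_{c'}\subseteq L_c$, so $B_c$ and $B_{c'}$ are $c^4$-close. Thus $(B_c)$ is a Cauchy net of B\'ezout $V_\p$-orders. Its limit $B$ satisfies $c^5B\subseteq B_c$ for all $c$.

Suppose $B$ is semihereditary. Choose $u\in B$ with kernel $F(1,0)$. The right annihilator of $u$ in $B$ is generated by an idempotent $e$, whose image is $F(1,0)$. Let $(a,1)$ span the kernel of $e$. Then
$$(c^5(a_c-a),0)=c^5e(a_c,1)\in L_c.$$
Since $cV_\p\subseteq V$, this gives $a\in a_c+c^{-6}I=a_{c^6}+c^{-6}I$ for all $c\in\p^{\#}$. As $\p=\p^2$, these cosets are cofinal in the chain. So $a$ is a common point, a contradiction.

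Hence $B$ is not semihereditary. If $\p=\m$, it is a maximal $V$-order in $M_2(F)$. If $\p\ne\m$, take a B\'ezout $V/\p$-order $B'$ in $\ov B$. Then $B\circ B'$ is maximal and not semihereditary, by Theorem~\ref{thm:main}. So (2) implies (3).
\end{proof}

We collect some consequences. For semihereditary orders, the uniqueness in part (1) is due to Kauta \cite{K2}.

\begin{corollary}\label{cor}
\begin{enumerate}
\item An order containing an extremal order is extremal. If $\m$ is not principal, an extremal order lies in exactly one maximal order.
\item If $V$ has rank one, the conditions of Theorem~\ref{thm:AG} hold if and only if the completion of $F$ is spherically complete.
\item If $V$ has value group $\mathbb Z^r$, ordered lexicographically, they hold if and only if the DVR $V_\q/\p$ is Japanese for all adjacent primes $0\ne\p\subsetneq\q$.
\item Let $V$ be non-discrete of rank one, and let $F$ be complete. Assigning to a norm the unit ball of its operator norm gives a bijection from the homothety classes of ultrametric norms on $F^n$ onto the maximal $V$-orders in $M_n(F)$. The order is semihereditary if and only if the norm has an orthogonal basis.
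\end{enumerate}
\end{corollary}

\begin{proof}
(1) By \eqref{eq:over} we may assume that $m=1$. If $\m$ is principal, then $T_1$ is semihereditary and Lemma~\ref{lem:semi} applies. Otherwise every order containing $T_1$ lies in $B_1$, by Proposition~\ref{prop:limit}, and a subalgebra containing a parabolic one is parabolic.

(2) Here (S2) is automatic. If $V$ is discrete, both conditions hold. If not, (S1) says that every nest of balls whose radii have a positive infimum has a common point. This is spherical completeness of the completion.

(3) Here (S1) is vacuous. An extension of $k(\p)$ is bounded for $V/\p$ if and only if it is bounded for $V_\q/\p$, because a non-zero element of $\q/\p$ multiplies the second ring into the first.

(4) By Theorem~\ref{thm:main}, the maximal orders are the limit orders. The B\'ezout orders are the rings $\End_V(L)$, for free lattices $L$. Write $v=-\log|\cdot|$, and give the homothety classes of norms the metric
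$$\delta(\alpha,\beta)=\sup\log(\alpha/\beta)-\inf\log(\alpha/\beta).$$
This space is complete, and the norms with an orthogonal basis are dense in it \cite[\S1]{BE}. As the value group is dense, so are the norms defined by lattices. By the elementary divisor theorem, $\End_V(L)$ and $\End_V(L')$ are $c$-close exactly when $v(c)\ge\delta(L,L')$. The logarithms of two operator norms differ by at most $\delta$. So Lemma~\ref{lem:net} gives the stated bijection.

A semihereditary order in $M_n(F)$ contains $n$ orthogonal idempotents of rank one, and their images give an orthogonal basis. Conversely, in an orthogonal basis the order has the form $(I_{ij})$, where $I_{ii}=V$ and $a\notin I_{ij}$ implies $a^{-1}\in I_{ji}$. Such orders are semihereditary \cite[\S4]{M}.
\end{proof}

We close with two examples. In \cite[Lemma 2.2]{K3} it is shown that a maximal crossed-product order is B\'ezout when $V$ is unramified and defectless in the Galois extension. The first example shows that other limit orders appear among crossed products once defect is allowed.

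\begin{example}
Let $\ell$ be a prime and let $F$ be the perfect closure of $\mathbb F_\ell((t))$. Let $K=F(\theta)$ be Abhyankar's extension, given by $\theta^\ell-\theta=1/t$. It is cyclic of degree $\ell$, say with group $G$. It has the same value group and residue field as $F$. Let $S$ be the valuation ring of $K$, and let $A=\sum_{\sigma\in G}Sx_\sigma\subseteq M_\ell(F)$ be the crossed-product order with trivial cocycle.

The set $S^*=\{a\in K\mid\Tr(aS)\subseteq V\}$ is a proper $S$-submodule of $K$ containing $S$. It is closed under $\ell$-th powers, because every element of $S$ is an $\ell$-th power in $S$. As the rank is one, $S^*=S$. If $x=\sum a_\sigma x_\sigma$ lies in an order containing $A$, then for $s\in S$ the reduced trace of $sxx_\sigma^{-1}$ is $\Tr(sa_\sigma)$, and it lies in $V$. So $a_\sigma\in S$, and $A$ is maximal. Hence $A$ is a limit order. But $A/\m A=\mathbb F_\ell[G]$ is local, so $A$ has no non-trivial idempotent and is not semihereditary.
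\end{example}

Let $V_h$ be the Henselization of $V$. If $R$ is a semihereditary maximal order, then so is $R\otimes_VV_h$ \cite{HMW,K2}. The second example shows that maximality alone is not preserved.

\begin{example}
Let $\ell$ be an odd prime and $\theta=\sqrt{1+t}\in\mathbb F_\ell[[t]]$. Let $\xi,\eta\in\mathbb F_\ell[[t]]$ be algebraically independent over $\mathbb F_\ell(t)$. Inside $\mathbb F_\ell((t))$ put
$$k=\mathbb F_\ell(t,\eta,\xi^\ell-\eta\theta),\qquad L=k(\theta)=\mathbb F_\ell(\theta,\eta,\xi^\ell),\qquad Z=\mathbb F_\ell(\theta,\eta,\xi).$$
Then $[L:k]=2$ and $[Z:L]=\ell$, and $W=k\cap\mathbb F_\ell[[t]]$ is a DVR.

We check that $Z/k$ is purely unbounded for $W$. Let $\xi_n$ be the truncation of $\xi$ modulo $t^n$. The elements $(\xi-\xi_n)/t^n$ are integral over $L\cap\mathbb F_\ell[[t]]$, which is a localization of $O_L$, and their coordinates in the $L$-basis $1,\xi,\dots,\xi^{\ell-1}$ are unbounded. So neither $Z/L$ nor $Z/k$ is bounded. Any other proper intermediate field has index two in $Z$ and does not contain $\theta$. It would give a $k$-automorphism $\sigma$ of $Z$ with $\sigma(\theta)=-\theta$. Then $\sigma(\xi)^\ell=\xi^\ell-2\eta\theta$, which is impossible since $\eta\theta$ is not an $\ell$-th power in $Z$.

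Let $F=k((s))$, $\p=sk[[s]]$ and $V=W+\p$, a valuation ring with value group $\mathbb Z^2$. Put $n=2\ell$ and embed $Z$ in $M_n(k)$. By Theorem~\ref{thm:main},
$$R=O_Z+M_n(\p)$$
is a maximal $V$-order in $M_n(F)$. Now $V_h/\p V_h$ is the Henselization $W_h$ of $W$, with field of quotients $k_h$, say. By flatness $R\otimes_VV_h$ is the preimage of the commutative ring $O_Z\otimes_WW_h\subseteq M_n(k_h)$. As $\theta\in W_h$, this ring contains the non-trivial idempotent $e=(1+\theta\otimes\theta^{-1})/2$. The preimage $I$ of $eM_n(k_h)(1-e)$ is a bimodule of small elements with $I^2\subseteq I$, and it does not lie in $R\otimes_VV_h$. By Lemma~\ref{lem:extremal}(1), the Henselization of the maximal order $R$ is not even extremal.
\end{example}

\begin{thebibliography}{HMW}

\bibitem[BE]{BE} S. Boucksom and D. Eriksson, \textit{Spaces of norms, determinant of cohomology and Fekete points in non-Archimedean geometry}, Adv. Math. \textbf{378} (2021), 107501; arXiv:1805.01016.

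\bibitem[D]{D} N. I. Dubrovin, \textit{Maximal orders in a finite-dimensional central simple algebra over a valuation ring of height 1}, Math. USSR-Sb. \textbf{36} (1980), no. 4.

\bibitem[GR]{GR} O. Gabber and L. Ramero, \textit{Almost Ring Theory}, Lecture Notes in Math. 1800, Springer, 2003.

\bibitem[G1]{G1} J. Gr\"ater, \textit{The ``Defektsatz'' for central simple algebras}, Trans. Amer. Math. Soc. \textbf{330} (1992), 823--843.

\bibitem[G2]{G2} J. Gr\"ater, \textit{Prime PI-rings in which finitely generated right ideals are principal}, Forum Math. \textbf{4} (1992), 447--463.

\bibitem[HMW]{HMW} D. E. Haile, P. J. Morandi and A. R. Wadsworth, \textit{B\'ezout orders and Henselization}, J. Algebra \textbf{173} (1995), 394--423.

\bibitem[K1]{K1} J. S. Kauta, \textit{Integral semihereditary orders, extremality, and Henselization}, J. Algebra \textbf{189} (1997), 226--252.

\bibitem[K2]{K2} J. S. Kauta, \textit{On semihereditary maximal orders}, Bull. London Math. Soc. \textbf{30} (1998), 251--257.

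\bibitem[K3]{K3} J. S. Kauta, \textit{On a class of semihereditary crossed-product orders}, arXiv:1406.7063.

\bibitem[Mi]{Mi} J. Milnor, \textit{Introduction to Algebraic $K$-Theory}, Ann. of Math. Stud. 72, Princeton Univ. Press, 1971.

\bibitem[M]{M} P. J. Morandi, \textit{Maximal orders over valuation rings}, J. Algebra \textbf{152} (1992), 313--341.

\bibitem[R]{R} I. Reiner, \textit{Maximal Orders}, Academic Press, 1975.

\bibitem[Ro]{Ro} L. H. Rowen, \textit{Polynomial Identities in Ring Theory}, Academic Press, 1980.

\end{thebibliography}

\end{document}
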